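\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\title{Determination of a three-dimensional semi-infinite heat conductor
from one stationary heater and one scalar record}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A half-space contains an unknown bounded defect, made of cavities and of bounded
measurable, possibly anisotropic, coefficients. A heat flux $g$ independent of time is
applied to the surface. One scalar function, the $g$-weighted integral of the surface
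temperature, is recorded on an arbitrarily short time interval. We prove that for a
generic $g$ this record determines the outcome of every surface experiment. The same $g$
works for all defects and all unknown compactly supported initial temperatures. Explicit
examples decay like $\exp(-|y|^\beta)$ for any given $\beta<3/2$, and a random row of
heaters works almost surely. As a consequence, the record determines smooth conductivities
and heat capacities up to the natural change of variables, and a single thermometer
determines cavities of arbitrary shape together with their Robin coefficient.
\end{abstract}

\section{Introduction}

Let $\R^3_+=\{x_3>0\}$, and identify its boundary $\Gamma$ with $\R^2$. A
\emph{conductor} is a collection $(D,\rho,A,c,q)$ with the following properties.
\begin{enumerate}
\item[(I.1)] $D$ is a bounded open set with Lipschitz boundary, possibly empty.
Moreover $\overline D\subset\R^3_+$, the set $\Omega=\R^3_+\setminus\overline D$ is
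connected, and $\rho\in L^\infty(\partial D)$ is real.
\item[(I.2)] The symmetric matrix $A$ and the functions $c$, $q$ are real, bounded and
measurable on $\Omega$, and $A$, $c$ have positive lower bounds. We have $(A,c,q)=(I,1,0)$
outside a compact subset of $\R^3_+$ containing $\overline D$, called the \emph{defect}.
\end{enumerate}
With $\nu$ the outward normal of $D$, the temperature is the weak solution of
\begin{equation}\label{heat}
\begin{cases}
c\,\partial_tu=\nabla\cdot(A\nabla u)-qu&\text{in }(0,\infty)\times\Omega,\\
-\partial_{x_3}u=f&\text{on }(0,\infty)\times\Gamma,\\
\nu\cdot A\nabla u+\rho u=0&\text{on }(0,\infty)\times\partial D,\\
u(0,\cdot)=u^0&\text{in }\Omega.
\end{cases}
\end{equation}
The initial temperature $u^0\in L^2(\Omega)$ has bounded support and is unknown. We
perform one experiment, with a stationary flux $f(t,y)=g(y)$, and record
\[
I_\psi(t)=\int_\Gamma u(t,y)\psi(y)\,dy\qquad(t_1<t<t_2).
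\]
Here $g,\psi\in L^2(\Gamma)$ are real and $0\le t_1<t_2$. Either $\psi$ has compact
support and models one thermometer, or $\psi=g$, so that the heater is its own thermometer.

A basic question in thermal imaging is how much is lost when infinitely many measurements
are replaced by one. With infinitely many, inclusions are determined uniquely
(Elayyan and Isakov \cite{EI}), and the enclosure method gives the support function of
cavities (Ikehata and Kawashita \cite{IK1}). With one pair of temperature and flux on the
boundary of a bounded body, that method gives the minimal length of certain broken paths.
This was proved in \cite{IK2} for one strictly convex cavity, and by Kawashita \cite{K} for
several. There the material is known and the initial temperature is zero. Bryan and Caudill
\cite{BC} showed that uniqueness from one measurement can fail for other initial temperatures.

When the material is unknown, the problem with one measurement is much harder. The method of
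Bukhgeim and Klibanov \cite{BKl} needs the interior temperature at one time. Another method
places infinitely many inputs in successive time intervals and separates the responses by
analyticity in time; see Avdonin and Seidman \cite{AS}, Helin, Lassas, Ylinen and Zhang
\cite{HLYZ}, Kian, Li, Liu and Yamamoto \cite{KLLY}, and Kian \cite{Ki}. It does not apply to a
flux with a single spatial profile.

Such a flux corresponds to an impulsive source for the wave equation. Rakesh and Salo
\cite{RS} determine a potential from two impulsive waves, and describe the problem with one
point source as a long-standing open problem. The work closest to ours is that of Helin,
Lassas and Oksanen \cite{HLO}. They use one impulsive sum of infinitely many point sources
with rapidly decreasing weights. From the wave on a closed surface they recover the
scattering relation, and hence certain simple metrics. As they explain, one generic source
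also suffices if the spectrum is assumed to be simple. Recently Alberti, Sanna and
Santacesaria \cite{ASS} showed that one random heat flux determines the conductivity within a
finite-dimensional class.

We prove that on a half-space nothing is lost, even if the flux is stationary and the record
is scalar. No geometric, spectral or finite-dimensionality assumption is made on the
conductor. Call a real $g\in L^2(\Gamma)$ \emph{universal} if the following statements hold for
any two conductors, any initial temperatures $u^0_1,u^0_2$ as above, and any $0\le t_1<t_2$.
\begin{enumerate}
\item[(U.1)] If the two records $I_g$ agree on $(t_1,t_2)$, then for every flux
$f\in L^2((0,\infty)\times\Gamma)$ the two solutions of \eqref{heat} agree on
$(0,\infty)\times\Gamma$.
\item[(U.2)] If $\psi$ has compact support and the two records $I_\psi$ agree on $(t_1,t_2)$,
then for every such flux the two functions $\int_\Gamma u(t,y)\psi(y)\,dy$ agree on $(0,\infty)$.
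\end{enumerate}

Put $\e=(1,0,0)$. Fix nonnegative functions $\phi_1,\phi_2,\ldots\in C_0^\infty(\{|y|<1\})$
whose span is dense in $L^2(\{|y|<1\})$, scaled so that $\|\phi_a\|_{C^a}\le1$.

\begin{Thm}\label{main}
Let $g_0\in L^2(\Gamma)$ be real and compactly supported.

(1) Let $1<\alpha<3/2$, and let $(\varphi_j)$ be a sequence of functions of the form
$\phi_a+\phi_b$ in which each such sum occurs infinitely often. Then
\begin{equation}\label{explicit}
g(y)=g_0(y)+\sum_{j\ge1}e^{-r_j^\alpha}\varphi_j(y-r_j\e),\qquad r_j=j!,
\end{equation}
is universal.

(2) Let $(\varphi_j)$ be independent and identically distributed with values in
$\{0,\phi_1,\phi_2,\ldots\}$, each value having positive probability. Then
\begin{equation}\label{random}
g(y)=g_0(y)+\sum_{j\ge1}r_j^{-1}\varphi_j(y-r_j\e),\qquad r_j=3j,
\end{equation}
is universal almost surely.

(3) Let $\mathcal X$ be the real Schwartz space, or the real space
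$L^2(\Gamma,e^{|y|^\beta}dy)$ with $0\le\beta<3/2$, or the cone of nonnegative functions in one
of these spaces. Then the universal profiles contain a dense $G_\delta$ subset of $\mathcal X$.
\end{Thm}

Universality transfers uniqueness theorems for full data to one scalar record.

\begin{Thm}\label{unique}
Let $g$ be universal. Take two conductors with arbitrary initial temperatures as above, and an
open ball $\mathcal B$ containing both defects, with $\overline{\mathcal B}\subset\R^3_+$.

(1) Suppose that $(A_j,c_j,q_j)=(I,1,0)$, that $\partial D_j$ is $C^2$, and that $\rho_j$ is
continuous. Let $\psi=g$, or let $\psi\neq0$ have compact support. If the records $I_\psi$
agree on $(t_1,t_2)$, then $D_1=D_2$ and $\rho_1=\rho_2$.

(2) Suppose that $D_j=\emptyset$ and $A_j=\gamma_jI$ with $\gamma_j\in C^2$, and that either
$q_1=q_2=0$ or $\gamma_1=\gamma_2$. If the records $I_g$ agree on $(t_1,t_2)$, then
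$(\gamma_1,c_1,q_1)=(\gamma_2,c_2,q_2)$.

(3) Suppose that $D_j=\emptyset$, $q_j=0$, and that $A_j$, $c_j$ are smooth. If the records
$I_g$ agree on $(t_1,t_2)$, there is a diffeomorphism $\Psi$ of $\overline{\mathcal B}$, equal to
the identity on $\partial\mathcal B$, such that
\[
A_2\circ\Psi=\frac{\Psi'A_1\,{}^t\Psi'}{|\det\Psi'|},\qquad
c_2\circ\Psi=\frac{c_1}{|\det\Psi'|}.
\]
\end{Thm}

\begin{Remark}\rm
(1) The conclusion of (U.1) is the strongest that surface data can give. The profile $g$ does
not depend on the size, depth or regularity of the defect.

(2) Theorem \ref{unique}(1) has the regularity assumptions of \cite{K}, but needs no convexity.

(3) Some profiles must be excluded. No rotation invariant $g$ is universal (see the Appendix).

(4) These are uniqueness results. We obtain no stability estimate and no reconstruction
formula of the kind given in \cite{IK2,K}.
\end{Remark}

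The enclosure method studies the transform $\int e^{-\lambda^2t}u\,dt$ as
${\rm Re}\,\lambda\to+\infty$. We continue it in the opposite direction. In Section 2 the
transformed record is written as a quadratic form, depending only on the unknowns and the near
part of the heater, evaluated on the free field of the far part. In Section 3 we show that this
form is a quotient of entire functions of order at most $3$. The field of \eqref{explicit} has the
larger order $\alpha/(\alpha-1)$. Each of its terms dominates on some large disc in the left
half-plane, by a margin which the form cannot compensate. The theorems are proved in Section 4,
apart from the separation of the terms of the heater, which is done in Sections 5 and 6.

This also explains why the body and the support of $g$ are unbounded. The field of a compactly
supported heater has order $1$, and then the comparison gives nothing. We do not settle the
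problem with one point source, nor the problem with one stationary flux on a bounded body. We do
not know whether the exponent $3/2$ is optimal.

\section{Decomposition of the record}

Put $V=H^1(\Omega)$, and let $\pr{\cdot,\cdot}$ be the bilinear pairing of $V'$ and $V$. A function
$F\in L^2(\Omega)$ acts by $\int Fv\,dx$, and $\varphi\in L^2(\Gamma)$ defines
$\pr{\varphi\dG,v}=\int_\Gamma\varphi v\,dy$. Let
\[
\mathfrak a(u,v)=\int_\Omega(A\nabla u\cdot\nabla v+quv)\,dx-\int_{\partial D}\rho uv\,dS,\qquad
\pr{P(\lambda)u,v}=\mathfrak a(u,v)+\lambda^2\int_\Omega cuv\,dx.
\]
By the trace inequality, there is $\lambda_0\ge1$ such that $P(\lambda)$ is coercive for
$\lambda\ge\lambda_0$. Both $R(\lambda)=P(\lambda)^{-1}$ and the Neumann-to-Dirichlet map
$N(\lambda)\varphi=R(\lambda)(\varphi\dG)|_\Gamma$ are symmetric. Below, ``large $\lambda$'' always
means large and real. For such $\lambda$,
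\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda^2t}u\,dt
=R(\lambda)\Big(cu^0+\int_0^\infty e^{-\lambda^2t}f\,dt\ \dG\Big).
\end{equation}

Let $H$ be the self-adjoint operator of $\mathfrak a$ in $L^2(\Omega,c\,dx)$, extended to $V'$.
For $f=g$ the solution is $u(t)=e^{-tH}u^0+\int_0^te^{-sH}(g\dG)\,ds$. By the spectral theorem, it is
analytic in $t>0$ with values in $V$, and $\|u(t)\|_V\le C(1+t^{-1/2})e^{\lambda_0^2t}$. Hence two
records $I_\psi$ which agree on an interval agree for all $t>0$. Taking transforms gives
\begin{equation}\label{data}
\sum_{j=1}^2(-1)^j\pr{\psi\dG,R_j(\lambda)(g\dG+\lambda^2c_ju_j^0)}=0\qquad(\lambda\text{ large}).
\end{equation}

For the homogeneous half-space, the solution with flux $\varphi$ is
\[
S(\lambda)\varphi(x)=\int_\Gamma E_\lambda(x,y)\varphi(y)\,dy,\qquad
E_\lambda(x,y)=\frac{e^{-\lambda|x-y|}}{2\pi|x-y|}.
\]
Write $B_r=\{|x|<r\}$. For an integer $m\ge2$, put
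\[
\mathcal H_m=\C\oplus H^1(B_m\cap\R^3_+),\qquad g_m=g1_{\{|y|>2m\}},\qquad
h_g(\lambda)=(1,S(\lambda)g_m)\in\mathcal H_m.
\]
We identify a function $v$ with $(0,v)\in\mathcal H_m$. The vector $h_g(\lambda)$ is holomorphic for
${\rm Re}\,\lambda>0$. For each such $\lambda$ it depends continuously on $g\in L^2(\Gamma)$, because
the kernel decays exponentially in $y$.

Choose $m$ so that $B_{m-1}$ contains both defects, the supports of the $u_j^0$, and the support of
$\psi$ if this is compact. Take a radial $\chi\in C_0^\infty(B_m)$ equal to $1$ near
$\overline{B_{m-1}}$, and define
\[
X(z,v)=z\,(g-g_m)\dG-[\triangle,\chi]v\qquad((z,v)\in\mathcal H_m).
\]
This is a bounded map from $\mathcal H_m$ into the elements of $V_j'$ supported in $\overline{B_{2m}}$.

\begin{Prop}\label{decomp}
Let $\lambda$ be large. Let $(\varphi,h)=(g,h_g(\lambda))$, or let $\varphi\in L^2(\Gamma)$ have compact
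support in $\{|y|>m\}$ and $h=S(\lambda)\varphi$.

(i) If $F\in V_j'$ is supported in $\overline{B_{m-1}}$, then $\pr{F,R_j\varphi\dG}=\pr{F,R_jXh}$.

(ii) The number $\pr{\varphi\dG,R_j\varphi\dG}-\pr{Xh,R_jXh}$ does not depend on $j$.
\end{Prop}
Proof: Put $v=S(\lambda)g_m$ in the first case and $v=S(\lambda)\varphi$ in the second. Since
$\partial_{x_3}\chi=0$ on $\Gamma$, integration by parts gives
$P_j(\lambda)(1-\chi)v=\varphi\dG-Xh$. Thus
\[
R_j\varphi\dG=(1-\chi)v+R_jXh,
\]
which gives (i). Using this formula twice, together with the symmetry of $R_j$, we find that the
number in (ii) equals $\pr{\varphi\dG+Xh,(1-\chi)v}$.\QED

\section{Estimates of the continued resolvent}

An entire function with values in a Banach space has \emph{order at most $3$} if its norm is
$O(e^{|\lambda|^p})$ for every $p>3$. Sums and products keep this property.

\begin{Prop}\label{order}
Let the defect lie in $B_M$, and let $V'_M$ be the space of $F\in V'$ supported in $\overline{B_M}$.
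There is an entire function $d\not\equiv0$ of order at most $3$ such that the bilinear forms
\[
(F',F)\mapsto d(\lambda)\pr{F',R(\lambda)F}\quad\text{on }V_M',
\]
given for large $\lambda$, extend to an entire family of order at most $3$.
\end{Prop}

The proof uses the black box parametrix of Sj\"ostrand and Zworski \cite{SZ} and the determinant
method of Zworski \cite{Z} and Vodev \cite{V}. We give it in full, since we need a bound for the
numerator and sources in $V'$.

\medskip\noindent
Proof: \emph{Step 1: a bounded reference problem.} Let $V_B=\{u\in V: u=0\text{ for }|x|>M+9\}$.
Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\mathfrak a$ on $V_B$, with real eigenfunctions
$\zeta_j$ orthonormal in $L^2(c\,dx)$. Extend the elements of $V_B$ boundedly to $H^1_0$ of a cube.
The min-max principle then gives $\mu_j+\lambda_0^2\ge c_0j^{2/3}$ with $c_0>0$. Put
\[
R_B(\lambda)F=\sum_j\frac{\pr{F,\zeta_j}}{\lambda^2+\mu_j}\,\zeta_j,\qquad
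\varepsilon(\lambda)=\min\{1,\inf_j|\lambda^2+\mu_j|\}.
\]
Then $\|R_B(\lambda)\|_{V'\to V}\le C(1+|\lambda|^2)/\varepsilon(\lambda)$. The product
\[
\Pi(\lambda)=\prod_j(1+z_j)e^{-z_j},\qquad z_j=\frac{\lambda^2-\lambda_0^2}{\mu_j+\lambda_0^2},
\]
has order at most $3$, since $|(1+z)e^{-z}|\le\exp(C|z|^\kappa)$ for $3/2<\kappa\le2$. It contains one
factor $\lambda^2+\mu_j$ for each $j$.

\emph{Step 2: the parametrix.} For $i=0,1,2$, take smooth radial functions $\chi_i$ equal to $1$ for
$|x|\le M+3i+1$ and to $0$ for $|x|\ge M+3i+2$. Let $Z=\{x\in\R^3_+:M<|x|<M+9\}$. The free Neumann
resolvent $R_0(\lambda)$ has the kernel $\frac12(E_\lambda(x,x')+E_\lambda(x,\bar x'))$, where $\bar x'$
is the reflection of $x'$ in $\Gamma$. As a map $L^2(Z)\to H^1(Z)$ it is entire, with norm at most
$Ce^{C|\lambda|}$. For $F$ in $L^2(Z)$ or in $V_M'$, set
\begin{align*}
QF&=(1-\chi_0)R_0(1-\chi_1)F+\chi_2R_B\chi_1F,\\
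KF&=[\triangle,\chi_0]R_0(1-\chi_1)F-[\triangle,\chi_2]R_B\chi_1F\in L^2(Z).
\end{align*}
For large $\lambda$ we have $P(\lambda)QF=F+KF$. In that range $R_0$ and $R_B$ have norm
$O(\lambda^{-1})$ from $L^2$ to $H^1$, so $I+K$ is invertible on $L^2(Z)$. Therefore, for
$F,F'\in V_M'$,
\begin{equation}\label{param}
\pr{F',RF}=\pr{F',R_BF}-\pr{F',R_B\chi_1(I+K)^{-1}KF}.
\end{equation}

\emph{Step 3: singular values.} Let $\lambda\in\C$ with $\varepsilon(\lambda)>0$, and let $F\in L^2(Z)$.
Define $v=R_0(1-\chi_1)F$ for $M<|x|<M+3$, and $v=R_B\chi_1F$ for $M+6<|x|<M+9$. After even reflection,
$v$ solves $\triangle v=\lambda^2v$ on the union $O$ of these two shells. The function
$e^{i\lambda s}v(x)$ is harmonic on $O\times(-1,1)$. Hence, on each compact subset of $O$,
\[
|\partial^\beta v|\le C^{|\beta|+1}|\beta|!\,e^{|\lambda|}\|v\|_{L^2(O)}.
\]
Cover the supports of $\nabla\chi_0$ and $\nabla\chi_2$ by $n$ sufficiently small balls, chosen
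independently of $\lambda$. Suppose that all derivatives of $v$ of order at most $L$ vanish at their
centres. Then Taylor's formula gives
\[
\|KF\|\le\Lambda2^{-L}\|F\|,\qquad\Lambda=Ce^{C|\lambda|}/\varepsilon(\lambda).
\]
By the equation for $v$, it suffices to impose the vanishing when $\beta_3\le1$. This amounts to
$n(L+1)^2$ linear conditions on $F$. We also have $\|K\|\le\Lambda$, after enlarging $C$. So the singular
values of $K$ on $L^2(Z)$ satisfy $s_j(K)\le C\Lambda e^{-c_1\sqrt j}$ with $c_1>0$, and
\begin{equation}\label{sing}
\prod_j(1+s_j(K))\le\exp\big(C(1+|\lambda|+|\log\varepsilon(\lambda)|)^3\big).
\end{equation}
Now let $\lambda$ be near a root of $\lambda^2+\mu$, where $\mu$ is an eigenvalue of multiplicity $n_0$.
Add the $n_0$ conditions $\pr{\chi_1F,\zeta_j}=0$ for $\mu_j=\mu$. The same argument then applies with a
bounded $\Lambda$. Thus the product in \eqref{sing} is $O(|\lambda^2+\mu|^{-n_0})$ there.

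\emph{Step 4: conclusion.} Away from these roots, $K$ is holomorphic with values in the trace class,
and $\det(I+K)\not\equiv0$. The product in \eqref{sing} bounds both $|\det(I+K)|$ and
$\|\det(I+K)(I+K)^{-1}\|$ \cite[Chapter V, Theorem 5.1]{GK}. Hence
\[
\Pi\det(I+K),\qquad \Pi\det(I+K)(I+K)^{-1},\qquad\Pi R_B,\qquad\Pi K
\]
have only removable singularities. Put $d=\Pi^3\det(I+K)$. Then $d$ times the right side of
\eqref{param} is entire.

For an integer $N\ge1$, only $O(N^3)$ eigenvalues satisfy $|\mu_j|\le(N+2)^2$. So there is
$r\in[N,N+1]$ such that $\varepsilon(\lambda)\ge C^{-1}N^{-3}$ on $|\lambda|=r$. Estimate \eqref{sing} on
these circles and the maximum principle show that the order is at most $3$.\QED

\section{Proofs of the main theorems}

Fix $p>3$. An \emph{admissible form} on $\mathcal H_m$ is an entire family $T(\lambda)$ of bounded
symmetric bilinear forms with $\|T(\lambda)\|\le Ce^{|\lambda|^p}$. Its kernel
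\[
\kappa_T(\lambda,y,y')=T(\lambda)[E_\lambda(\cdot,y),E_\lambda(\cdot,y')]
\qquad(y,y'\in\Gamma,\ |y|,|y'|>m)
\]
is entire in $\lambda$ and real analytic in $(y,y')$. Let $\mathcal G_p$ be the set of real
$g\in L^2(\Gamma)$ with the following property: for every $m\ge2$, every admissible $T$ satisfying
\begin{equation}\label{annih}
T(\lambda)[h_g(\lambda),h_g(\lambda)]=0\qquad({\rm Re}\,\lambda>0)
\end{equation}
has $\kappa_T\equiv0$. By analyticity, it is enough to know \eqref{annih} for large $\lambda$.

\begin{Prop}\label{sep}
(1) The profile \eqref{explicit} belongs to $\mathcal G_p$ if $3<p<\alpha/(\alpha-1)$.

(2) Almost surely, the profile \eqref{random} belongs to $\mathcal G_p$ for all $p>3$.
\end{Prop}
The range in (1) is nonempty because $\alpha<3/2$. We prove (1) in Section 5 and (2) in Section 6.

\begin{Lemma}\label{univ}
Every $g\in\mathcal G_p$ is universal.
\end{Lemma}
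Proof: Choose $m$ as in Section 2. Let $d_1,d_2$ be given by Proposition \ref{order} with $M=2m$, and
put $d=d_1d_2$. Call $\varphi\in L^2(\Gamma)$ \emph{far} if it has compact support in $\{|y|>m\}$. If
$\kappa_T\equiv0$, then $T[S\varphi,S\varphi]=0$ for all far $\varphi$. Since $d$ has isolated zeros, it can
be cancelled from identities that hold for all large $\lambda$.

For any $\varphi\in L^2(\Gamma)$, the function $(N_1-N_2)\varphi$ is real analytic on $\Gamma$. Indeed, it
is the trace of a solution of $\triangle v=\lambda^2v$ near $\Gamma$ with zero Neumann data, and such a
solution extends by even reflection. In the same way, $e^{-tH_j}u_j^0|_\Gamma$ is real analytic for $t>0$.

\emph{Proof of (U.2).} For $h=(z,v)\in\mathcal H_m$, put
\[
\ell(h)=d\sum_j(-1)^j\pr{\psi\dG,R_j(Xh+z\lambda^2c_ju_j^0)},\qquad T[h,h']=\ell(h)\ell(h').
\]
By Proposition \ref{order}, $T$ extends to an admissible form. By \eqref{data} and Proposition
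\ref{decomp}(i), it satisfies \eqref{annih}. Hence $\ell(S\varphi)=0$ for far $\varphi$. By Proposition
\ref{decomp}(i) and symmetry, $(N_1-N_2)\psi$ vanishes for $|y|>m$, and so on all of $\Gamma$. Returning to
\eqref{data}, we obtain $\pr{\psi\dG,R_1c_1u_1^0}=\pr{\psi\dG,R_2c_2u_2^0}$. Now \eqref{laplace} and the
injectivity of the Laplace transform give (U.2).

\emph{Proof of (U.1).} Let $T$ be the symmetric form with
\[
T[h,h]=d\sum_j(-1)^j\pr{Xh+z\lambda^2c_ju_j^0,R_jXh}.
\]
It is admissible. By \eqref{data} with $\psi=g$ and both parts of Proposition \ref{decomp}, it satisfies
\eqref{annih}. Hence $\int\varphi\,(N_1-N_2)\varphi\,dy=0$ for far $\varphi$, by Proposition
\ref{decomp}(ii). Polarization and analyticity give $(N_1-N_2)\varphi=0$ for far $\varphi$. By symmetry,
$(N_1-N_2)\varphi'$ vanishes for $|y|>m$ for every $\varphi'\in L^2(\Gamma)$. Therefore $N_1=N_2$ for all large
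$\lambda$.

With this information, \eqref{data} says that $\ell(h_g)=0$, where now
\[
\ell(h)=d\sum_j(-1)^j\pr{c_ju_j^0,R_jXh}.
\]
The argument used for (U.2) shows that $R_1c_1u_1^0=R_2c_2u_2^0$ on $\Gamma\cap\{|y|>m\}$. So
$e^{-tH_1}u_1^0=e^{-tH_2}u_2^0$ there for $t>0$, and on all of $\Gamma$ by analyticity. Together with
$N_1=N_2$ and \eqref{laplace}, this proves (U.1).\QED

\begin{Lemma}\label{gdelta}
$\mathcal G_p$ is a $G_\delta$ subset of the real space $L^2(\Gamma)$.
\end{Lemma}
Proof: For each $m$, fix a countable dense set of points $\xi=(\lambda,y,y')$ in the domain of the kernels.
Let $\mathcal Z(m,n,\xi)$ be the set of $g$ satisfying \eqref{annih} for some admissible $T$ on
$\mathcal H_m$ with
\begin{equation}\label{closed}
\|T(\lambda)\|\le ne^{|\lambda|^p}\quad(\lambda\in\C),\qquad|\kappa_T(\xi)|\ge1/n.
\end{equation}
The complement of $\mathcal G_p$ is the countable union of these sets, so it suffices to show that each is
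closed. Let $g^{(i)}\to g$, with corresponding forms $T_i$. The space $\mathcal H_m$ is separable. By Montel's
theorem and a diagonal argument, a subsequence satisfies $T_i(\lambda)[h,h']\to T(\lambda)[h,h']$ for all
$h,h'$, locally uniformly in $\lambda$. The limit is admissible and satisfies \eqref{closed}. Since
$h_{g^{(i)}}(\lambda)\to h_g(\lambda)$ in norm, \eqref{annih} passes to the limit.\QED

\noindent
Proof of Theorem \ref{main}: Parts (1) and (2) follow from Proposition \ref{sep} and Lemma \ref{univ}.
For (3), take $\alpha\in(1,3/2)$, with $\alpha>\beta$ in the weighted case, and take
$3<p<\alpha/(\alpha-1)$. The $\phi_a$ are bounded in every $C^n$ norm, so the series in \eqref{explicit}
converges in $\mathcal X$. Adding a remainder of this series to an element of $C_0^\infty\cap\mathcal X$ gives
another profile of the form \eqref{explicit}. Hence $\mathcal G_p\cap\mathcal X$ is dense in $\mathcal X$. It is a
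$G_\delta$ set by Lemma \ref{gdelta}, and consists of universal profiles by Lemma \ref{univ}.\QED

\noindent
Proof of Theorem \ref{unique}: Apply universality with $f=e^{-t}\varphi(y)$ and with $f=0$, and subtract.
For large $\lambda$, we get $N_1=N_2$ if the records $I_g$ agree. We get $N_1\psi=N_2\psi$ if the records $I_\psi$
agree for a compactly supported $\psi$.

Let $G$ be the component of $\Omega_1\cap\Omega_2$ containing $\R^3_+\setminus\overline{\mathcal B}$. If
$N_1\varphi=N_2\varphi$, then $R_1\varphi\dG-R_2\varphi\dG$ has zero Cauchy data on $\Gamma$. It therefore
vanishes in $G$.

(1) In both cases we have a real $\psi\ne0$ such that the functions $v_j^\lambda=R_j(\lambda)\psi\dG$ agree in
$G$. For large $\lambda$, the function $v_j^\lambda$ is the sum of $S(\lambda)\psi$ and a single layer potential
on $\partial D_j$, with kernel $E_\lambda(x,\xi)+E_\lambda(x,\bar\xi)$ and continuous density. The density is
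obtained from a Neumann series, as in \cite[Section 2]{K}. By the jump relations
\cite[Theorem 3.1]{CK}, $v_j^\lambda$ is continuous up to $\partial D_j$, and
\begin{equation}\label{jump}
\nu_\xi\cdot\nabla v_j^\lambda(\xi+s\nu_\xi)\to-\rho_j(\xi)v_j^\lambda(\xi)
\quad\text{as }s\downarrow0,\text{ uniformly in }\xi\in\partial D_j.
\end{equation}

We use an orthogonality argument of Schiffer's type; compare \cite{Is}. We claim that
$D_2\subset\overline{D_1}$, and may assume $D_2\neq\emptyset$. Put
\[
\eta_\epsilon=1-1_G\min\{1,{\rm dist}(\cdot,D_2)/\epsilon\}.
\]
The boundary of $G$ relative to $\Omega_1$ lies in $\partial D_2$, so $\eta_\epsilon\in W^{1,\infty}(\Omega_1)$. For
small $\epsilon$ it vanishes outside $\mathcal B$. Take large $\lambda\ne\lambda'$. Test the equation for
$v_1^\lambda$ with $\eta_\epsilon v_1^{\lambda'}$, exchange $\lambda$ and $\lambda'$, and subtract:
\[
(\lambda^2-\lambda'^2)\int_{\Omega_1}\eta_\epsilon v_1^\lambda v_1^{\lambda'}dx
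=\int_{\Omega_1}(v_1^\lambda\nabla v_1^{\lambda'}-v_1^{\lambda'}\nabla v_1^\lambda)\cdot\nabla\eta_\epsilon\,dx.
\]
The gradient $\nabla\eta_\epsilon$ is carried by $G\cap\{{\rm dist}(\cdot,D_2)<\epsilon\}$. This set has volume
$O(\epsilon)$. On it, $v_1=v_2$ and $\nabla\eta_\epsilon=-\epsilon^{-1}\nu_\xi$, where $\xi$ is the nearest point of
$\partial D_2$. By \eqref{jump}, the right side tends to $0$ with $\epsilon$. Letting $\lambda'\to\lambda$
afterwards, we obtain
\[
\int_{\Omega_1\setminus G}(v_1^\lambda)^2dx=0.
\]
The function $v_1^\lambda$ is real, analytic and not identically zero on the connected set $\Omega_1$. Hence
$\Omega_1\setminus G$ has measure zero, and its open subset $\Omega_1\cap D_2$ is empty. This proves the claim.
By symmetry, $D_1=D_2$.

Now \eqref{jump} gives $(\rho_1-\rho_2)v_1^\lambda=0$ on $\partial D_1$. If $\rho_1\neq\rho_2$, then $v_1^\lambda$ has
zero Cauchy data on an open part of $\partial D_1$. It then vanishes identically, a contradiction.

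(2), (3) We first show that the traces on $\partial\mathcal B$ of the functions $R_1\varphi\dG$ are dense in
$H^{1/2}(\partial\mathcal B)$. Let $F\in H^{-1/2}(\partial\mathcal B)$ annihilate them, and put $v=R_1F$. By symmetry,
$v=0$ on $\Gamma$. So $v=0$ outside $\mathcal B$, and its trace on $\partial\mathcal B$ is zero. Then
$\pr{P_1v,\bar v}=\pr{F,\bar v}=0$, which gives $v=0$ and $F=0$. Since $R_1\varphi\dG=R_2\varphi\dG$ near
$\partial\mathcal B$, the two Dirichlet-to-Neumann maps of $\mathcal B$ agree for all large $\lambda$.

In case (2), the Liouville transformation gives equal Dirichlet-to-Neumann maps for the bounded potentials
\[
\gamma_j^{-1/2}\triangle\gamma_j^{1/2}+(q_j+\lambda^2c_j)/\gamma_j.
\]
In dimension three this map determines a bounded potential \cite{SU,NSU}. Two values of $\lambda$ show that
$c_j/\gamma_j$ and $\gamma_j^{-1/2}\triangle\gamma_j^{1/2}+q_j/\gamma_j$ do not depend on $j$. This settles the case
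$\gamma_1=\gamma_2$. If $q_j=0$, then $v=(\gamma_2/\gamma_1)^{1/2}$ solves $\nabla\cdot(\gamma_1\nabla v)=0$ and equals
$1$ on $\partial\mathcal B$. Thus $\gamma_1=\gamma_2$ in this case too.

In case (3), define a metric $\mathfrak g_j=c_jA_j^{-1}$, and define $\omega_j>0$ by
$c_jdx=\omega_j^2dV_{\mathfrak g_j}$. Multiplication by $\omega_j$ transforms $-c_j^{-1}\nabla\cdot A_j\nabla$ into
$-\triangle_{\mathfrak g_j}+W_j$, where $W_j=\omega_j^{-1}\triangle_{\mathfrak g_j}\omega_j$. Near $\partial\mathcal B$ we have
$\omega_j=1$. By analytic continuation, these Schr\"odinger operators have the same Dirichlet-to-Neumann maps at
all spectral parameters. These maps determine the boundary spectral data \cite{KKLM}. Those data determine a
smooth compact Riemannian manifold with a smooth real potential, up to an isometry fixing the boundary
\cite{BK}, \cite[Chapter 3]{KKL}. Let $\Psi$ be this isometry. The function $v=\omega_2\circ\Psi/\omega_1$ solves
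$\nabla\cdot(A_1\nabla v)=0$ and equals $1$ on $\partial\mathcal B$, so $v=1$. Thus $\Psi$ carries $\mathfrak g_1$ to
$\mathfrak g_2$ and $c_1dx$ to $c_2dx$, which is the assertion.\QED

\section{The influence of the distant heaters}

Fix $m$ and put $s_*=1/(5m+5)$. For $s\in\C$ with $|s|\le s_*$ and $\xi\in\R^3$ with $|\xi|\le m+1$, we have
$\big|s^2|\xi|^2-2s\xi_1\big|<1/2$. So $\varrho=(1-2s\xi_1+s^2|\xi|^2)^{1/2}$ is holomorphic in $s$. For $\varphi$
supported in the unit disc, define an element of $\mathcal H_m$ by
\[
w(\lambda,s;\varphi)(x)=\int_\Gamma\frac{s}{2\pi\varrho}
\exp\Big(-\lambda\,\frac{s|\xi|^2-2\xi_1}{1+\varrho}\Big)\varphi(y)\,dy,\qquad\xi=x-y.
\]
It is entire in $\lambda$, holomorphic in $s$, and zero at $s=0$. For $r\ge1/s_*$ and $s=1/r$ we have
$|\xi-r\e|=r\varrho$. Hence
\begin{equation}\label{w}
S(\lambda)[\varphi(\cdot-r\e)]=e^{-\lambda r}w(\lambda,1/r;\varphi),\qquad
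\|w(\lambda,s;\varphi)\|\le Ce^{C|\lambda|}\|\varphi\|_{L^1}\quad(|s|\le s_*).
\end{equation}

\begin{Lemma}\label{null}
Let $T$ be admissible. Suppose that $T(\lambda)[w(\lambda,s_*;\phi_a),w(\lambda,s_*;\phi_b)]=0$ for all $a,b$ and
all $\lambda\in i\R$. Then $\kappa_T\equiv0$.
\end{Lemma}
Proof: By \eqref{w} and the density of the span of the $\phi_a$, the kernel vanishes when $\lambda\in i\R$ and
$y,y'$ lie in the unit disc with centre $\e/s_*$. It is analytic, and $\{|y|>m\}$ is connected.\QED

\noindent
Proof of Proposition \ref{sep}(1): Let $T$ be admissible and satisfy \eqref{annih}. Choose $j_0$ with
$r_{j_0}\ge1/s_*$. By \eqref{w},
\[
h_g(\lambda)=h^0(\lambda)+\sum_{i\ge j_0}b_i(\lambda)w^i(\lambda),\qquad
b_i=e^{-r_i^\alpha-\lambda r_i},\quad w^i=w(\lambda,1/r_i;\varphi_i).
\]
Here $h^0$ consists of the component $1$ and the field of a compactly supported function. It is entire, with
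$\|h^0\|\le Ce^{C|\lambda|}$. Since $\alpha>1$, the series converges locally uniformly on $\C$. So \eqref{annih}
holds for all $\lambda\in\C$.

For large $j$, put
\[
\sigma=r_j^{\alpha-1},\qquad\theta=r_j^\alpha,\qquad U_n=\{|\lambda+3\sigma|\le n\sigma\}.
\]
The inequality $p(\alpha-1)<\alpha$ means that $\sigma^p=o(\theta)$ as $j\to\infty$. Therefore $\|T\|$, $\|h^0\|$ and
$\sup_i\|w^i\|$ are at most $e^{o(\theta)}$ on $U_8$.

On $U_1$ we have $2\sigma\le-{\rm Re}\,\lambda\le4\sigma$. For $i<j$ we have $r_i\le r_j/j$. For $i>j$ we have
$r_i^{\alpha-1}\ge(j+1)^{\alpha-1}\sigma\ge5\sigma$. It follows that
\[
|b_j|\ge e^{\theta},\qquad\sum_{i<j}|b_i|\le je^{4\theta/j},\qquad
\sum_{i>j}|b_i|\le\sum_{i>j}e^{-r_i}\le1.
\]
Thus $h_g=b_jw^j+h'$ with $\|h'\|\le e^{o(\theta)}$ on $U_1$. By \eqref{annih},
\[
|T[w^j,w^j]|=\big|2b_j^{-1}T[w^j,h']+b_j^{-2}T[h',h']\big|\le e^{-\theta+o(\theta)}\quad\text{on }U_1.
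\]
The entire function $T[w^j,w^j]$ is bounded by $e^{o(\theta)}$ on $U_8$. Hadamard's three circles theorem gives
\[
|T[w^j,w^j]|\le e^{-\theta/3+o(\theta)}\quad\text{on }U_4\supset\{|\lambda|\le\sigma\}.
\]

Now fix $\lambda\in\C$ and $\varphi=\phi_a+\phi_b$, and let $j\to\infty$ along the indices with $\varphi_j=\varphi$. The
holomorphic function
\[
s\mapsto T(\lambda)[w(\lambda,s;\varphi),w(\lambda,s;\varphi)]
\]
is $O(\exp(-s^{-\alpha}/4))$ along the sequence $s=1/r_j$. It therefore vanishes identically. The case $a=b$ is
included, so polarization gives the hypothesis of Lemma \ref{null}.\QED

\section{Estimates for random heaters}

For \eqref{random} we work on the imaginary axis. The argument is modelled on the use of right limits in the
theory of natural boundaries of power series (Breuer and Simon \cite{BS}).

Write $\widehat F(t)=\frac1{2\pi}\int e^{ikt}F(k)\,dk$. Fix an integer $L\ge1$ and a sequence $t_n\to\infty$. Let
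$F,F^\sharp$ be continuous functions on $\R$ with values in a Banach space. We say that $F$ has the \emph{tail}
$F^\sharp$ if, for every $\eta\in C_0^\infty(\R)$ and every $t\in\R$,
\[
\|\widehat{\eta F}(t)\|\le C_\eta(1+|t|)^{-L-1},\qquad
t_n^{L+1}\,\widehat{\eta F}(t_n+t)\to\widehat{\eta F^\sharp}(t).
\]
The tail is unique, and a smooth function has tail $0$.

\begin{Lemma}\label{leibniz}
Let $F$ and $G$ have tails. Their product under any bounded bilinear map has the tail $F^\sharp G+FG^\sharp$.
\end{Lemma}
Proof: Take $\tilde\eta\in C_0^\infty$ equal to $1$ on the support of $\eta$. Then
$\widehat{\eta FG}=\widehat{\eta F}*\widehat{\tilde\eta G}$, which has the required decay because $L+1>1$. Split
\[
t_n^{L+1}\int\widehat{\eta F}(t_n+t-s)\,\widehat{\tilde\eta G}(s)\,ds
\]
at $s=t_n/2$. For $s<t_n/2$ and large $n$, the factor $t_n^{L+1}\widehat{\eta F}(t_n+t-s)$ is bounded. By dominated
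convergence, this part tends to $\widehat{\eta F^\sharp G}(t)$. After the substitution $s\mapsto t_n+t-s$, the same
argument shows that the other part tends to $\widehat{\eta FG^\sharp}(t)$.\QED

\noindent
Proof of Proposition \ref{sep}(2): By the Borel--Cantelli lemma, the following holds almost surely. For each $a$
there is a sequence $j_n\to\infty$ with
\begin{equation}\label{word}
\varphi_{j_n}=\phi_a,\qquad\varphi_j=0\quad\text{for }0<|j-j_n|\le n.
\end{equation}
The rest of the proof uses only this property.

Let $T$ be admissible and satisfy \eqref{annih}. With $j_0$ and $h^0$ defined as in Section 5,
\[
h_g(\lambda)=h^0(\lambda)+\sum_{j\ge j_0}r_j^{-1}e^{-\lambda r_j}w(\lambda,1/r_j;\varphi_j).
\]
The terms are $O(j^{-2})$, locally uniformly for ${\rm Re}\,\lambda\ge0$. So \eqref{annih} also holds for
$\lambda=ik$, $k\in\R$. Expand $w(ik,s;\varphi)=\sum_{l\ge1}s^lw_l(k;\varphi)$, and put
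\[
h_L(k)=h^0(ik)+\sum_{j\ge j_0}r_j^{-L-1}e^{-ikr_j}W_{j,L}(k),\qquad
W_{j,L}=\sum_{l\ge L}r_j^{L-l}w_l(\cdot\,;\varphi_j).
\]
Thus $h_1(k)=h_g(ik)$. By \eqref{w} and Cauchy's estimates, the $W_{j,L}$ are bounded in $C^\infty(\R)$ uniformly in
$j$, and $W_{j,L}-w_L(\cdot\,;\varphi_j)\to0$ there as $j\to\infty$. In the formula
\[
\widehat{\eta h_L}(t)=\widehat{\eta h^0}(t)+\sum_{j\ge j_0}r_j^{-L-1}\widehat{\eta W_{j,L}}(t-r_j),
\]
the transforms on the right therefore decrease rapidly, uniformly in $j$. This gives the bound
$O((1+|t|)^{-L-1})$. Take $t_n=r_{j_n}$ from \eqref{word}. Since $t_n/r_j\le1+|t_n-r_j|$, the terms with $|j-j_n|>n$
contribute $o(1)$ to $t_n^{L+1}\widehat{\eta h_L}(t_n+t)$. Only the term $j=j_n$ remains in the limit. Hence $h_L$ has
the tail $w_L(\cdot\,;\phi_a)$ along this sequence.

Let $\mathcal V_L(k)$ be the closed span of $h_L(k)$ and all $w_l(k;\phi_a)$ with $l<L$ and $a\ge1$. We show by
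induction that $T(ik)$ vanishes on $\mathcal V_L(k)\times\mathcal V_L(k)$ for all $k$. For $L=1$ this is \eqref{annih}.
Assume it for $L$. The functions $T$ and $w_l$ are smooth in $k$. Taking tails in $T[h_L,h_L]=0$ by Lemma
\ref{leibniz}, we get $T[h_L,w_L(\cdot\,;\phi_a)]=0$ for every $a$. So
\[
T[h_L,w_l(\cdot\,;\phi_b)]=0\qquad(l\le L,\ b\ge1).
\]
Taking tails once more gives $T[w_L(\cdot\,;\phi_a),w_l(\cdot\,;\phi_b)]=0$ for $l\le L$. Finally, $h_L(k)-h_{L+1}(k)$ lies
in the closed span of the $w_L(k;\phi_a)$. This proves the assertion for $L+1$.

Thus $T[w_l(\cdot\,;\phi_a),w_{l'}(\cdot\,;\phi_b)]=0$ for all $l,l',a,b$. Summing the Taylor series at $s=s_*$, we can
apply Lemma \ref{null}.\QED

\appendix
\section{The case of rotation invariant heaters}

\begin{Prop}
No rotation invariant $g\in L^2(\Gamma)$ is universal.
\end{Prop}
Proof: Let $\tau=(-x_2,x_1,0)$, and let $0\le\eta\in C_0^\infty(\R^3_+)$ with $\eta\not\equiv0$. Take $D_j=\emptyset$, $c_j=1$,
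$q_j=0$, $u_j^0=0$, and
\[
A_1=I,\qquad A_2=I+\eta\,\tau\otimes\tau.
\]
The solution $u_1$ with flux $g$ satisfies $\tau\cdot\nabla u_1=0$. So it also solves the second problem, and all
records agree.

Suppose that $N_1(\lambda)=N_2(\lambda)$. For real $\varphi$, the number $\int\varphi N_j\varphi\,dy$ is the maximum over
real $v$ of $2\pr{\varphi\dG,v}-\pr{P_jv,v}$. The second functional is the first minus
$\int\eta|\tau\cdot\nabla v|^2dx$. Equality of the maxima forces both maximizers to be $S(\lambda)\varphi$, with
$\eta\,\tau\cdot\nabla S(\lambda)\varphi=0$. By analyticity, $S(\lambda)\varphi$ is then rotation invariant, and so is
$\varphi$. This is false for general $\varphi$. Hence $N_1\ne N_2$, and (U.1) fails.\QED

\begin{thebibliography}{99}\footnotesize
\bibitem{ASS} G. S. Alberti, S. Sanna and M. Santacesaria, Inverse problems with a single random experiment,
arXiv:2612.13517.
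\bibitem{AS} S. Avdonin and T. I. Seidman, Identification of $q(x)$ in $u_t=\Delta u-qu$ from boundary observations,
SIAM J. Control Optim. 33 (1995), 1247--1255.
\bibitem{BK} M. I. Belishev and Y. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data
(BC-method), Comm. Partial Differential Equations 17 (1992), 767--804.
\bibitem{BS} J. Breuer and B. Simon, Natural boundaries and spectral theory, Adv. Math. 226 (2011), 4902--4920.
\bibitem{BC} K. Bryan and L. F. Caudill, Uniqueness for a boundary identification problem in thermal imaging,
Electron. J. Differ. Equ. Conf. 1 (1998), 23--39.
\bibitem{BKl} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems,
Soviet Math. Dokl. 24 (1981), 244--247.
\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 2nd ed., Springer, 1998.
\bibitem{EI} A. Elayyan and V. Isakov, On uniqueness of recovery of the discontinuous conductivity coefficient of a
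parabolic equation, SIAM J. Math. Anal. 28 (1997), 49--59.
\bibitem{GK} I. C. Gohberg and M. G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators,
Amer. Math. Soc., 1969.
\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and
the pseudorandom noise, arXiv:1011.2527.
\bibitem{HLYZ} T. Helin, M. Lassas, L. Ylinen and Z. Zhang, Inverse problems for heat equation and space-time
fractional diffusion equation with one measurement, arXiv:1903.04348.
\bibitem{IK1} M. Ikehata and M. Kawashita, The enclosure method for the heat equation, Inverse Problems 25 (2009), 075005.
\bibitem{IK2} M. Ikehata and M. Kawashita, An inverse problem for a three-dimensional heat equation in thermal imaging
and the enclosure method, Inverse Probl. Imaging 8 (2014), 1073--1116.
\bibitem{Is} V. Isakov, On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering
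data, Inverse Probl. Imaging 2 (2008), 151--165.
\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, Inverse Boundary Spectral Problems, Chapman \& Hall/CRC, 2001.
\bibitem{KKLM} A. Katchalov, Y. Kurylev, M. Lassas and N. Mandache, Equivalence of time-domain inverse problems and
boundary spectral problems, Inverse Problems 20 (2004), 419--436.
\bibitem{K} M. Kawashita, An inverse problem for a three-dimensional heat equation in bounded regions with several
convex cavities, arXiv preprint, September 2017.
\bibitem{Ki} Y. Kian, Simultaneous determination of coefficients, internal sources and an obstacle of a diffusion
equation from a single measurement, arXiv:2007.08947.
\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, Unique determination of several coefficients in a fractional
diffusion(-wave) equation by a single measurement, arXiv:1907.02430.
\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys.
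115 (1988), 595--605.
\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two
measurements, arXiv:1901.05402.
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Complex scaling and the distribution of scattering poles, J. Amer. Math.
Soc. 4 (1991), 729--769.
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of
Math. 125 (1987), 153--169.
\bibitem{V} G. Vodev, Sharp bounds on the number of scattering poles for perturbations of the Laplacian, Comm. Math.
Phys. 146 (1992), 205--216.
\bibitem{Z} M. Zworski, Sharp polynomial bounds on the number of scattering poles, Duke Math. J. 59 (1989), 311--323.
\end{thebibliography}
\end{document}
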